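# When do parabolic invariant manifolds of lattice maps inherit the decay of the interaction?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldomá, Martín and Scarcella showed that the stable manifold of a degenerate fixed point of an analytic lattice map inherits the spatial decay Γ of the map. Their theorem needs equal orders of degeneracy, $M=N$, and an approximate solution whose order exceeds a threshold depending on the Γ-norm of the coupling. We determine exactly the decay functions for which these restrictions can be removed. For these functions, which include the polynomial and stretched exponential ones, we prove existence, an a posteriori theorem and a finite normal form. The results hold for all $M\le N$, in the $C^r$, $C^\infty$ and analytic classes, with no condition on the size of the Γ-norms. For every other decay function we give a polynomial counterexample. Exponential decay is always inherited with some positive exponent, and we give a sharp criterion for keeping the exponent.

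## 1. Setting

### Decay

A *decay function* is a map $\Gamma:\mathbb Z^d\to(0,\infty)$ with $\sum\Gamma\le1$ and $\Gamma*\Gamma\le\Gamma$. We write $|j|$ for a fixed norm on $\mathbb R^d$. A *lattice space* is the $\ell^\infty$-sum of a family of real Banach spaces indexed by $\mathbb Z^d$. Products carry the maximum norm.

For a bounded multilinear map $A$ between lattice spaces, let $[A]$ be the least constant such that
$$|A(u_1,\dots,u_k)_i|\le [A]\,\Gamma(i-j)\,|u_1|\cdots|u_k|$$
whenever some $u_l$ is supported at the single site $j$. As in [FLM], put $|A|_\Gamma=\max\{|A|,[A]\}$. For vectors put $|v|_\Gamma=|v|$. Substituting $B$ into one argument of $A$ gives
$$|A(\dots,B(\cdots),\dots)|_\Gamma\le|A|_\Gamma|B|_\Gamma .\tag{1}$$
Indeed, if the localized vector is an argument of $B$, the value of $B$ is the norm-convergent sum of its components, and we use $\Gamma*\Gamma\le\Gamma$. Otherwise we use $|B|$. Likewise $[AB]\le[A][B]$ for linear maps. Bounds on $|\cdot|_\Gamma$ pass to operator-norm limits.

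A polynomial *has decay* if its coefficients have finite Γ-norm. For $1\le r\le\infty$, let $S^m_r$ be the class of $C^r$ maps, on an open set not containing $0$, such that
$$|D^k\psi(x)|_\Gamma\le C_k|x|^{m-k}\qquad\text{for all integers }0\le k\le r.$$

### The maps

Let $E_1,E_2$ be lattice spaces and $2\le M\le N$. Near the origin of $E_1\times E_2$ consider
$$F(x,y)=\big(x+p(x,y)+\cdots,\ y+q(x,y)+\cdots\big),$$
where $p,q$ are homogeneous polynomials with decay, of degrees $N,M$. Write $p(x)=p(x,0)$ and $Q(x)=D_yq(x,0)$.

Let $V$ be a nonempty open subset of the punctured unit ball of $E_1$, with $tV\subset V$ for $0<t\le1$. Put $V_\rho=V\cap B(0,\rho)$. Assertions about functions of $x$ are meant on $V_\rho$ for some small $\rho>0$. **We always assume** hypotheses H1–H3 of [BMS]: $q(x,0)=0$, and for some $a_V>0$,
$$a:=\inf_{V}\frac{|x|-|x+p(x)|}{|x|^N}>0,\qquad B\big(x+p(x),a_V|x|^N\big)\subset V\quad(x\in V).\tag{H}$$
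Put $b=\sup_V|p(x)|/|x|^N\ge a$. For an operator-valued homogeneous polynomial $X$ of degree $m-1\ge1$, let
$$\mu(X)=\inf_V\frac{1-|I+X(x)|}{|x|^{m-1}}.$$
The remaining constants of [BMS] are $A_p=\mu(Dp)$, $B_p=-\mu(-Dp)$ and $B_q=\mu(-Q)$. None of these constants involves Γ.

For an integer $s\ge2$ put $\mathcal E^s_r=S_r^{s+N-1}\times S_r^{s+M-1}$. We use two conditions.

- **(F$_s$)** $F=\mathrm{id}+P+F^\sharp$. Here $P=(P_1,P_2)$ is a polynomial with decay, $P_1-p$ and $P_2-q$ contain only terms of degree greater than $N$ and $M$ respectively, and $F^\sharp\in\mathcal E^s_r$ on a punctured ball.
- **(G$_s$)** $B_q>0$ if $M<N$, and $B_q+sa>0$ if $M=N$.

Call $F$ of class $C^r_\Gamma$ if it is $C^r$ and each derivative of order at most $r$ is bounded in Γ-norm. By Taylor's formula, this implies (F$_s$) when $r\ge s+N-1$.

## 2. Results

### What was known

The finite-dimensional theory is due to Baldomá, Fontich and Martín [BFM1, BFM2]. Hyperbolic lattice maps with decay are treated in [FLM, BF]. For degenerate fixed points on lattices, the best results I know are those of [BMS].

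Theorem 2.10 of [BMS] assumes that $F$ is analytic, $A_p>b$ and $M=N$. It corrects an approximate solution of $F\circ K=K\circ R$, with error of order $\ell$, to a true solution with decay. In addition to the Banach space conditions $\ell>N-1+B_p/a$ and $B_q>-Na$, it requires
$$\ell>N+\frac{\max\{A_p^\Gamma,B_q^\Gamma\}+A_p^\Gamma}{a},\qquad A_p^\Gamma=\sup_V\frac{|Dp(x)|_\Gamma}{|x|^{N-1}},\quad B_q^\Gamma=\sup_V\frac{|Q(x)|_\Gamma}{|x|^{M-1}}.\tag{2}$$
We read the theorem as it is proved in [BMS, §5]: the error and the remainder of $F$ lie in $S^\ell_1$, and the correction lies in $S_1^{\ell-N+1}$. Our $s$ is $\ell-N+1$, and we suppress parameters.

Theorem 2.11 of [BMS] constructs approximate solutions with decay. When $M=N$ it assumes $A_p^\Gamma+B_q^\Gamma<a$. This cannot hold, because Euler's identity gives $A_p^\Gamma\ge Nb\ge2a$. So the two theorems do not combine into an existence theorem. The case $M<N$ of the first theorem and the $C^r$ case are not treated there.

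### What is new

For $\nu:\mathbb Z^d\to[0,\infty)$ put $[\nu]=\sup\nu/\Gamma$. If this is finite, put $\operatorname{sr}(\nu)=\lim_n[\nu^{*n}]^{1/n}=\inf_n[\nu^{*n}]^{1/n}$. Let $\Gamma_{>J}=\Gamma\,1_{\{|j|>J\}}$.

**Definition.** Γ is *tame* if
$$\text{(T1)}\quad\lim_{|j|\to\infty}\Gamma(j)^{1/|j|}=1,\qquad\qquad\text{(T2)}\quad\lim_{J\to\infty}\operatorname{sr}(\Gamma_{>J})=0 .$$

For example, $c(1+|j|)^{-\alpha}e^{-\theta|j|^\beta}$ is tame for $\alpha>d$, $\theta\ge0$, $0<\beta<1$ and small $c$ (§3).

**Theorem A.** *Let Γ be tame, $2\le M\le N$, $1\le r\le\infty$ and $A_p>b$.*

1. *(Existence.) Assume* (F$_2$) *and* (G$_2$). *There is $\phi\in S^2_r$ whose graph is mapped into itself by $F$, and orbits on the graph tend to $0$. The germ of $\phi$ is unique among $O(|x|^2)$ functions with invariant graph. If $B_q>0$, then for small $\beta$ and $\rho$ the graph is exactly the set of points whose orbits stay in $\{x\in V_\rho,\ |y|<\beta|x|\}$ and tend to $0$.*

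2. *(A posteriori theorem.) Assume $sa>B_p$,* (F$_s$) *and* (G$_s$). *Suppose*
$$K^\le-(x,0)\in S_r^2,\qquad R-x-p(x)\in S_r^{N+1},\qquad F\circ K^\le-K^\le\circ R\in\mathcal E_r^s .$$
*Then there is $K^>\in S^s_r$ such that $K=K^\le+K^>$ satisfies $F\circ K=K\circ R$. Its germ is unique among $O(|x|^s)$ corrections.*

3. *(Normal form.) Let $j_*=\lfloor B_p/a\rfloor$. Assume* (G$_2$), *and* (F$_s$) *for some $s>j_*$. Then $F\circ K=K\circ R$ has a solution with*
$$R=x+p(x)+\sum_{l=N+1}^{N-1+j_*}R^l,\qquad K-(x,0)-\sum_{l=2}^{s-1}K^l\in S^s_r,$$
*where $K^l,R^l\in S^l_\infty$ are positively homogeneous of degree $l$.*

4. *(Analytic case.) Suppose the hypotheses on $F$ hold for a holomorphic extension to a complex ball. In part 2, suppose also that those on $K^\le,R$ hold for holomorphic extensions to a sector*
$$\Omega(\rho,\gamma)=\{x+iv:\ x\in V_\rho,\ |v|<\gamma|x|\}.$$
*Then all the functions obtained extend holomorphically to such a sector, with estimates of the same form.*

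By Cauchy's estimates, the assumption on $F$ in part 4 holds for all $r,s$ if $F$ is holomorphic with $\sup|DF|_\Gamma<\infty$.

A Banach space is a lattice space with one nonzero site, so Theorem A also holds in Banach spaces with operator norms. When $M<N$ it gains something even in finite dimension: [BFM1, §2.1] excludes a loss of derivatives for general finite $r$ under the stronger condition $A_p\ge(1+N-M)b$.

Tameness is also necessary.

**Theorem B.** *Suppose Γ is not tame. Let $2\le M\le N<s$. There is a polynomial map with decay on $\ell^\infty(\mathbb Z^d)^2$ that satisfies all the other hypotheses of Theorem A(1),(2), with $r=\infty$, for which*
$$|D\phi(x)|_\Gamma=|DK^>(x)|_\Gamma=\infty$$
*at points $x\in V$ arbitrarily close to $0$. Here $\phi$ and $K^>$ are the Banach space solutions. If $M<N$, then $p,q,V$ can be chosen independently of $s$.*

Thus the a posteriori theorem of [BMS] extends to $M<N$ **if and only if** Γ is tame. For other Γ, no threshold on the order of the error suffices.

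Our last result applies to every Γ. For $X$ as in §1, with decay, let $\lambda(X)$ be the supremum of the numbers $\lambda$ for which there are $C,\rho>0$ with
$$\big|(I+X(x_1))\cdots(I+X(x_n))\big|_\Gamma\le Ce^{-\lambda\sum|x_i|^{m-1}}\qquad(n\ge0,\ x_i\in V_\rho).$$
With the infimum taken over integers $k$, put
$$\omega_s=\inf_{0\le k\le r}\Big(k\lambda(Dp)+\min\{(s-k)a,(s-k)b\}\Big).$$
If $\lambda(Dp)>b$, then $\omega_s=sa$. For a tame $\Gamma_0$ and $\theta\ge0$, let $\Gamma_\theta(j)=e^{-\theta|j|}\Gamma_0(j)$. This is again a decay function.

**Theorem C.** *Let Γ be any decay function.*

1. *We have $\lambda(X)\ge-\sup_V|X(x)|_\Gamma/|x|^{m-1}$. If $\Gamma=\Gamma_\theta$, then also*
$$\lambda(X)\ge\mu(X)-d_\theta(X),\qquad d_\theta(X)=\sup_{x\in V}|x|^{1-m}\sum_j(e^{\theta|j|}-1)\sup_i|X(x)_{i+j,i}| .$$
*In particular, $\lambda(X)\ge\mu(X)$ if Γ is tame.*

2. *Let $r<\infty$ or $\lambda(Dp)>b$. Theorem A(1),(2) holds without tameness and without $A_p>b$ after two replacements. Replace $sa>B_p$ by $\lambda(-Dp)+\omega_s>0$. Replace* (G$_s$) *by: $\lambda(-Q)>0$ if $M<N$, and $\lambda(-Q)+\omega_s>0$ if $M=N$. If $A_p>b$ and these conditions follow from the bounds in part 1, then A(4) applies too.*

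3. *If the hypotheses of Theorem A, other than tameness, hold for $\Gamma_{\theta_0}$ with $\theta_0>0$, then its conclusions hold for $\Gamma_\theta$ for all small $\theta>0$.*

For $r=1$ and $M=N$, the first bound in C(1) gives $\omega_s\ge(s-1)a-A_p^\Gamma$. Hence (2) implies the conditions of C(2), and the theorem of [BMS] is a special case. The second bound in C(1) gives a sharp criterion in the example at the end of §7.

## 3. Products of operators with decay

Wiener-type lemmas for the inverse of a matrix with off-diagonal decay go back to Baskakov [Ba] and Jaffard [J]. Condition (T1) is the Gelfand–Raikov–Shilov condition. We need a version for long products of different operators.

Let $c_0$ be the subspace of a lattice space consisting of the sequences that tend to zero. An operator with $[A]<\infty$ preserves $c_0$ and acts there through its matrix.

**Proposition 1.** *The following are equivalent.*

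(a) *Γ is tame.*

(b) *For all $L,\varepsilon>0$ there is $C$ such that $[A_1\cdots A_n]\le Ce^{\varepsilon n}$ for all $n$ and all operators on a space $c_0$ with $|A_l|\le1$ and $[A_l]\le L$.*

(c) *$\operatorname{sr}(\nu)\le\|\nu\|_1$ for every $\nu\ge0$ with $[\nu]<\infty$.*

*Proof.* (a)⇒(b). Choose $J$ and $\delta>\operatorname{sr}(\Gamma_{>J})$ such that $\sigma+L\delta<\varepsilon/2$, where $\sigma=L\|\Gamma_{>J}\|_1$. Let $A_l^{(j)}$ be the $j$-th diagonal of $A_l$, so that $|A_l^{(j)}|\le L\Gamma(j)$. Write
$$A_l=B_l+\sum_{|j|>J}A_l^{(j)}.$$
Then $B_l$ has bandwidth $J$ and $|B_l|\le1+\sigma$.

Expand the product. A term containing the distant diagonals $j_1,\dots,j_m$ has norm at most $(1+\sigma)^{n-m}L^m\Gamma(j_1)\cdots\Gamma(j_m)$. Its $(i,i')$ entry vanishes unless $|i-i'-j_1-\dots-j_m|\le Jn$. So the $(i,i')$ entry of $A_1\cdots A_n$ is bounded by the value at $i-i'$ of
$$1_{\{|\cdot|\le Jn\}}*\sum_{m=0}^n\binom nm(1+\sigma)^{n-m}L^m\,\Gamma_{>J}^{*m}.$$
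Since $[\Gamma_{>J}^{*m}]\le C\delta^m$, we get
$$[A_1\cdots A_n]\le C(1+\sigma+L\delta)^n\max_{|j|\le Jn}\Gamma(j)^{-1}.$$
The maximum is $e^{o(n)}$ by (T1).

(b)⇒(c). Apply (b) to convolution by $\nu/\|\nu\|_1$.

(c)⇒(a). Taking $\nu=\Gamma_{>J}$ gives (T2). Taking $\nu=\delta_e$, with $\pm e$ a basis vector, gives $\Gamma(ne)\ge \exp(-o(n))$. Since $\Gamma(j+j')\ge\Gamma(j)\Gamma(j')$, (T1) follows. ∎

**Tame examples.** Let $\Gamma(j)=c(1+|j|)^{-\alpha}e^{-\psi(j)}$, where $\alpha>d$ and $\psi\ge0$ is subadditive and $o(|j|)$. Then (T1) holds. One of $|j|,|j'|$ is at least $|j+j'|/2$, so
$$\Gamma(j)\Gamma(j')\le c\,2^\alpha\,\Gamma(j+j')\big((1+|j|)^{-\alpha}+(1+|j'|)^{-\alpha}\big).$$
Summing shows that Γ is a decay function for small $c$, and that $[\Gamma_{>J}^{*2}]\to0$. This gives (T2).

**(T2) does not follow from (T1).** On $\mathbb Z$, let $\nu(\pm2^i)=2^{-i-3}$ for $i\ge0$, and $\nu=0$ elsewhere. Then $\|\nu\|_1=1/2$. For small $c$,
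$$\Gamma=c\sum_{m\ge0}(m+1)^{-2}\nu^{*m}$$
is a decay function with $[\nu]<\infty$. Binary expansion gives $\Gamma(j)\ge e^{-C\log^2(2+|j|)}$, so (T1) holds.

Sums of at most $n$ numbers $\pm2^i$ occupy at most $(2k+1)^n$ residues modulo $2^k$. Hence some integer $j_n$ is not such a sum. If $\operatorname{sr}(\nu)<1$, then $\nu^{*m}\le C\Gamma$ for all $m$, and so $\Gamma(j_n)\le cC\,\Gamma(j_n)\sum_{m>n}(m+1)^{-2}$. This is false for large $n$. Therefore $\operatorname{sr}(\nu)\ge1$, and Γ is not tame.

Inverse-closedness is sometimes quoted for all even subconvolutive weights satisfying (T1), as in [GRS, §3]. The example shows that a further condition is needed, since the convolution inverse of $\delta_0-\frac32\nu$ is not $O(\Gamma)$. We use no such result.

**Proof of Theorem C(1).** The first bound follows from $|A(I+X)|_\Gamma\le|A|_\Gamma(1+|X|_\Gamma)$.

For the second we use the Combes–Thomas conjugation. For $\xi\in\mathbb R^d$ of dual norm at most $\theta$, let $A^\xi$ be the operator on $c_0$ with entries $e^{\xi\cdot(i-j)}A_{ij}$. The map $A\mapsto A^\xi$ is multiplicative, and $[A]_{\Gamma_\theta}=\sup_\xi[A^\xi]_{\Gamma_0}$. Put $t=|x|^{m-1}\le1$ and $\mu'=\mu(X)-d_\theta(X)$. Summing over diagonals gives $|X(x)^\xi-X(x)|\le d_\theta(X)t$ on $c_0$. Hence
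$$|I+X(x)^\xi|\le e^{-\mu't},\qquad[X(x)^\xi]_{\Gamma_0}\le Lt,$$
with $L$ independent of $x$ and $\xi$.

Split a product of such factors into consecutive blocks in which $\sum t\in[1,2]$, allowing a shorter last block. There are at most $1+\sum t_i$ blocks. Multiply each block by its own factor $e^{\mu'\sum t}$. It then has norm at most $1$, and $\Gamma_0$-seminorm at most $\Gamma_0(0)^{-1}e^{2L+2|\mu'|}$.

Proposition 1(b) now bounds the $\Gamma_0$-seminorm of the product by $Ce^{-(\mu'-\varepsilon)\sum t_i}$, uniformly in $\xi$. The operator norm of the unconjugated product on the whole lattice space is at most $e^{-\mu(X)\sum t_i}$. ∎

## 4. A general invariance equation

Let $W$ be a finite product of lattice spaces $W_i$, with projections $\pi_i$. Let $Q_i(x)\in L(W_i)$ be homogeneous polynomials with decay, of degree $M_i-1$, where $2\le M_i\le N$. In this section
$$t=|x|^{N-1},\qquad\tau_i=|x|^{M_i-1}\ge t.$$

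**Proposition 2.** *Let $s\ge2$, and let $r<\infty$ or $\lambda(Dp)>b$. Suppose that $\lambda(-Q_i)>0$ when $M_i<N$, and $\lambda(-Q_i)+\omega_s>0$ when $M_i=N$. Then there is $\eta>0$ with the following property.*

*Suppose that for each $L$ there is $\rho_L>0$ such that $f$ and $h=(h_i)$ are $C^r$ on $\{x\in V_{\rho_L},\ |w|<L|x|^s\}$ and satisfy there, for $j+l\le r$,*
$$|D_x^jD_w^lf|_\Gamma\le C_{L,j,l}|x|^{N+1-j-sl},\qquad|D_x^jD_w^lh_i|_\Gamma\le C_{L,j,l}\,\tau_i|x|^{s-j-sl},\tag{3}$$
$$|D_wh_i-Q_i\pi_i|_\Gamma\le\eta\tau_i.\tag{4}$$
*Then the equation*
$$\phi(G_\phi(x))=\phi(x)+h(x,\phi(x)),\qquad G_\phi(x)=x+p(x)+f(x,\phi(x)),\tag{5}$$
*has a solution $\phi\in S_r^s$. Every $O(|x|^s)$ solution agrees with $\phi$ near $0$. The map $G_\phi$ sends $V_\rho$ into itself, and its orbits tend to $0$.*

*Proof.* Choose $0<a'<a$, $b'>b$, $0<s'<s$, $\alpha'<\alpha<\lambda(Dp)$ and $\beta_i<\lambda(-Q_i)$. Put
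$$\omega'=\min\Big\{s'a',\ \inf_{0\le k\le r}\big(k\alpha'+\min\{(s-k)a',(s-k)b'\}\big)\Big\}.$$
Take these numbers so close to their limiting values that $\beta_i>0$ when $M_i<N$, and $\beta_i+\omega'>0$ when $M_i=N$. If $r=\infty$, take $\alpha'>b'$, so that $\omega'=s'a'$. Since $t=o(\tau_i)$ when $M_i<N$, there is $c>0$ such that, for small $x$,
$$e^{-\beta_i\tau_i-\omega't}\le1-2c\tau_i.\tag{6}$$

**Step 1: adapted norms.** We use the idea of Rota and Strang [RS]. Fix a small $\rho_1$. Let $\mathcal A$ be the set of finite products of the operators $e^{\alpha t}(I+Dp(x))$, $x\in V_{\rho_1}$. Let $\mathcal U_i$ be the corresponding set for $e^{\beta_i\tau_i}(I-Q_i(x))$. These sets include $I$. By the definition of $\lambda$, their elements have Γ-norm at most some $\Lambda\ge1$.

For a $k$-linear map $Y:E_1^k\to W_i$, $k\ge0$, put
$$\|Y\|=\sup\big\{|UY(A_1\cdot,\dots,A_k\cdot)|_\Gamma:\ U\in\mathcal U_i,\ A_l\in\mathcal A\big\}.$$
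For $W$-valued maps take the maximum over the components. By (1), $|Y|_\Gamma\le\|Y\|\le\Lambda^{k+1}|Y|_\Gamma$, and:

- **(N1)** $\|(I-Q_i(x))Y\|\le e^{-\beta_i\tau_i}\|Y\|$.
- **(N2)** Composing one argument of $Y$ with $I+Dp(x)+\Delta$ multiplies $\|Y\|$ by at most $e^{-\alpha t}+\Lambda|\Delta|_\Gamma$.
- **(N3)** $\|JY\|\le\Lambda|J|_\Gamma\|Y\|$ for $W$-valued $Y$ and linear $J:W\to W_i$.

The constants in (N1)–(N3) do not depend on $k$. The same three rules hold for the norm $\|\cdot\|_\circ\le\|\cdot\|$ defined with the operator norm inside the supremum. That norm is equivalent to the operator norm. We set $\eta=c/(4\Lambda)$.

**Step 2: the operator.** Put $g_i=Q_iw_i-(I-Q_i)h_i$ and
$$(T\phi)_i=(I-Q_i)\,\phi_i\circ G_\phi+g_i(x,\phi(x)).$$
Then $(T\phi)_i-\phi_i=(I-Q_i)\big(\phi_i\circ G_\phi-\phi_i-h_i(x,\phi)\big)$. So for small $x$, equation (5) is equivalent to $T\phi=\phi$. The map $g_i$ satisfies bounds of the same form as $h_i$ in (3). Moreover $D_wg_i=Q_i\pi_i-D_wh_i+Q_iD_wh_i$ has Γ-norm at most $2\eta\tau_i$ for small $x$.

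Fix $C_0>0$ with $\|g_i(x,0)\|\le cC_0\tau_i|x|^s$, and let $L=2C_0$. Let $\mathcal B$ be the set of $C^r$ maps $\phi:V_\rho\to W$ such that
$$\|D^k\phi(x)\|\le C_k|x|^{s-k}\qquad(0\le k\le r).$$
The constants will be chosen in the order $C_0,C_1,\rho,C_2,C_3,\dots$.

Given $C_1$, take $\rho$ so small that the following hold for all $\phi\in\mathcal B$, $x\in V_\rho$ and $|w|<L|x|^s$, with $\bar x=x+p(x)+f(x,w)$:
$$\bar x\in V_\rho,\qquad e^{-b't}\le|\bar x|/|x|\le e^{-a't},\tag{7}$$
$$e^{-\alpha t}+\Lambda|DG_\phi-I-Dp|_\Gamma\le e^{-\alpha't},\tag{8}$$
$$\Lambda|D_wg_i|_\Gamma\le c\tau_i,\qquad\Lambda|J_i|_\Gamma\le c\tau_i,\qquad J_i:=D_wg_i+(I-Q_i)D\phi_i(\bar x)D_wf.\tag{9}$$
Here (7) follows from (H) and $f=O(|x|^{N+1})$. For (8) and (9), note that both $|D_xf+D_wf\,D\phi|_\Gamma$ and $|D\phi_i(\bar x)D_wf|_\Gamma$ are at most $C(1+C_1)|x|^N$.

By the upper bound in (7), every orbit $(x_n)$ of $G_\phi$ tends to $0$. The lower bound then forces
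$$\sum_n|x_n|^{N-1}=\infty.\tag{10}$$

**Step 3: $T\mathcal B\subset\mathcal B$.** By (N1), (N3), (6), (7) and (9),
$$\|(T\phi)_i(x)\|\le\big((1-2c\tau_i)+c\tau_i+c\tau_i\big)C_0|x|^s=C_0|x|^s.$$
For $k\ge1$, writing $G=G_\phi$, the chain rule gives
$$D^k(T\phi)_i=(I-Q_i)\,(D^k\phi_i\circ G)(DG\cdot,\dots,DG\cdot)+J_{i,k}D^k\phi+Z_{i,k}.\tag{11}$$
Here $J_{i,1}=D_wg_i$ and $J_{i,k}=J_i$ for $k\ge2$, evaluated at $w=\phi(x)$. The term $Z_{i,k}$ involves only derivatives of $\phi$ of order less than $k$. It is a finite sum of three kinds of terms.

- Terms in which $Q_i$ is differentiated in the product $(I-Q_i)\,\phi_i\circ G$. These are $O(\tau_i|x|^{s-k})$.
- Terms of $(I-Q_i)D^k(\phi_i\circ G)$ containing a factor $D^lG$ with $l\ge2$. If $l=k$, the part $D_wf\,D^k\phi$ of this factor has been moved into $J_{i,k}D^k\phi$. The factor is $O(|x|^{N-l})=O(t|x|^{1-l})$, so these terms are $O(t|x|^{s-k})$.
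- The remaining terms $D_x^jD_w^lg_i(D^{k_1}\phi,\dots,D^{k_l}\phi)$, with $j+\sum k_m=k$. These are $O(\tau_i|x|^{s-k})$ by (3).

Thus $\|Z_{i,k}\|\le C_k'\tau_i|x|^{s-k}$. The constant $C_k'>0$ depends on the data and on $C_0,\dots,C_{k-1}$, but not on $\rho$. Set $C_k=C_k'/c$.

By (N1), (N2) and (6)–(8), the first term of (11) has norm at most
$$e^{-\beta_i\tau_i-k\alpha't}C_k|G(x)|^{s-k}\le(1-2c\tau_i)C_k|x|^{s-k}.$$
Each of the other two has norm at most $c\tau_iC_k|x|^{s-k}$. Hence $T\phi\in\mathcal B$.

**Step 4: convergence and uniqueness.** Put $d(\phi,\psi)=\sup_{V_\rho}\|\phi-\psi\|/|x|^{s'}$. Let $\phi\in\mathcal B$, and let $\psi$ be any function with $|\psi|<L|x|^s$. Then
$$(T\psi-T\phi)_i=(I-Q_i)(\psi_i-\phi_i)\circ G_\psi+\bar J_i\,(\psi-\phi),$$
where $\bar J_i$ is the average of $J_i$ over $w\in[\phi(x),\psi(x)]$. Therefore
$$\|T\psi(x)-T\phi(x)\|\le(1-ct)\,d(\phi,\psi)\,|x|^{s'}.\tag{12}$$
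Let $d_n$ be the $d$-diameter of $T^n\mathcal B$. Treating $|x|\ge\varepsilon$ and $|x|<\varepsilon$ separately gives
$$d_{n+1}\le\max\{(1-c\varepsilon^{N-1})d_n,\ 2C_0\varepsilon^{s-s'}\}$$
for every small $\varepsilon$. So $d_n\to0$. The sets $T^n\mathcal B$ are nested, so $\phi^n=T^n0$ converges uniformly to a continuous fixed point $\phi$.

Step 5 will show that $\phi\in\mathcal B$. Let $\psi$ be another $O(|x|^s)$ solution. Enlarge $L$ and shrink $\rho$ so that (7) and (9) apply to it. By (12),
$$d(\phi,\psi)\le\max\{(1-c\varepsilon^{N-1})d(\phi,\psi),\ C\varepsilon^{s-s'}\}$$
for all small $\varepsilon$. Hence $\psi=\phi$.

**Step 5: smoothness.** This is a variant of the fibre contraction argument. We prove by induction on $k\le r$ that $\phi\in C^k$, and that $D^k\phi^n(x')\to D^k\phi(x)$ in operator norm as $(n,x')\to(\infty,x)$. The case $k=0$ is done. For $k\ge1$ put
$$e_i(x)=|x|^{k-s}\limsup_{n,m\to\infty,\ x',x''\to x}\|D^k\phi_i^n(x')-D^k\phi_i^m(x'')\|_\circ,\qquad e=\max_ie_i\le2C_k.$$

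Subtract (11) for $\phi^m$ at $x''$ from (11) for $\phi^n$ at $x'$. The points $G_{\phi^n}(x')$ tend to $G_\phi(x)$. The terms $Z_{i,k}$ converge by the induction hypothesis. If $k\ge2$, so do $DG$ and $J_{i,k}$. If $k=1$, the two factors $DG$ differ by $D_wf\,(D\phi^n(x')-D\phi^m(x''))+o(1)$, and this contribution combines with $D_wg_i$ to form $J_i$. In both cases the estimates of Step 3, applied to $\|\cdot\|_\circ$, give
$$e_i(x)\le(1-2c\tau_i)\,e_i(G_\phi x)+c\tau_i\,e(x).$$
Choosing $i$ with $e_i(x)=e(x)$ yields $e(x)\le(1-ct)\,e(G_\phi x)$. Since $e$ is bounded, (10) gives $e=0$.

So $D^k\phi^n(x')$ has a limit as $(n,x')\to(\infty,x)$. Such a joint limit is continuous in $x$. To identify it with $D^k\phi$, pass to the limit, for small $v$, in
$$D^{k-1}\phi^n(x+v)-D^{k-1}\phi^n(x)=\int_0^1D^k\phi^n(x+uv)v\,du .$$
The Γ-bounds pass to the limit, so $\phi\in\mathcal B\subset S^s_r$. ∎

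## 5. Proof of Theorems A(1), A(2) and C(2)

If Γ is tame, Theorem C(1) gives
$$\lambda(Dp)\ge A_p>b,\qquad\omega_s=sa,\qquad\lambda(-Dp)\ge-B_p,\qquad\lambda(-Q)\ge B_q.$$
So the conditions of C(2) hold, and it suffices to prove C(2).

**Existence.** Apply Proposition 2 with $W=E_2$, $Q_1=Q$, $s=2$ and
$$f(x,w)=F_1(x,w)-x-p(x),\qquad h(x,w)=F_2(x,w)-w.$$
Equation (5) says that the graph of $\phi$ is invariant. Every monomial of $p(x,w)-p(x)$ and of $q(x,w)$ contains $w$. Together with (F$_2$), this gives (3) on $|w|<L|x|^2$. It also gives $|D_wh-Q|_\Gamma=O(|x|^M)$, hence (4) for small $x$. This proves existence, uniqueness and convergence of orbits.

Now let $B_q>0$. Take $\beta$ small and then $\rho$ small. For $x\in V_\rho$ and $|y|<\beta|x|$, (H) gives $F_1(x,y)\in V_\rho$. The map $y\mapsto F_2(x,y)-\phi(F_1(x,y))$ vanishes at $y=\phi(x)$, and its derivative is $I+Q(x)+O((\beta+\rho)|x|^{M-1})$. Moreover
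$$|(I+Q)v|\ge2|v|-|(I-Q)v|\ge(1+B_q|x|^{M-1})|v|.$$
So $|y-\phi(x)|$ does not decrease along an orbit that stays in this region. If the orbit tends to $0$, it lies on the graph.

**The a posteriori theorem.** Take $W=E_1\times E_2$, $(Q_1,M_1)=(Dp,N)$ and $(Q_2,M_2)=(Q,M)$. Let $\eta$ be given by Proposition 2. As in [BFM1], rescale the second component: put $\Sigma w=(w_1,\delta w_2)$ and $K^>=\Sigma\phi$. Let $\mathsf E=F\circ K^\le-K^\le\circ R$. The invariance equation becomes (5), with
$$f=R-x-p(x),\qquad\Sigma h=F(K^\le+\Sigma w)-F(K^\le)-\Sigma w+\mathsf E.$$
The $i$-th component of $\Sigma h$ is
$$\int_0^1DP_i(K^\le+u\Sigma w)\Sigma w\,du+F_i^\sharp(K^\le+\Sigma w)-F_i^\sharp(K^\le)+\mathsf E_i.$$
On $|w|<L|x|^s$, the derivative $D_x^jD_w^l$ of the integral has Γ-norm $O(|x|^{M_i-1+s-j})$ if $l=0$, and $O(|x|^{M_i-j-l})$ if $l\ge1$. For the other terms the bound is $O(|x|^{M_i-1+s-j-l})$. These bounds imply (3).

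Since $K^\le+\Sigma w=(x,0)+O(|x|^2)$ and $D_xq(x,0)=0$, we have, in Γ-norm,
$$D_wh_1=\big(Dp(x),\ \delta D_yp(x,0)\big)+O(|x|^N),\qquad D_wh_2=\big(0,\ Q(x)\big)+O(|x|^M/\delta).$$
Choosing $\delta$ small and then $\rho_L$ small gives (4). Proposition 2 completes the proof. ∎

## 6. Proof of Theorems A(3), A(4) and C(3)

### Reduction to a cone

Let $\mathcal C=\{ux:u>0,\ x\in V\}$. We claim that for small $\rho$ the set $\mathcal C\cap B(0,\rho)$ satisfies (H), and that its constants $a,b,A_p,B_p,B_q$ are worse than those of $V$ by at most $O(\rho)$.

Fix $x$ in this set. Take $n$ so large that $\varepsilon x\in V$, where $\varepsilon=n^{-1/(N-1)}$. By homogeneity, each $z\in\varepsilon^{-1}V$ satisfies
$$|z+p(z)/n|\le|z|-a|z|^N/n,\qquad B\big(z+p(z)/n,\ a_V|z|^N/n\big)\subset\varepsilon^{-1}V.$$
Let $|v-p(x)|\le a_V|x|^N/2$, and put $z_k=x+kv/n$ for $0\le k\le n$. Then $|z_k|=(1+O(\rho))|x|$ and $|p(z_k)-p(x)|=O(\rho)|x|^N$. By induction $z_k\in\varepsilon^{-1}V$, so $x+v\in\mathcal C$.

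Taking $v=p(x)$ and summing the norm inequalities gives $|x+p(x)|\le|x|-(a-O(\rho))|x|^N$. This proves (H), with margin $\min\{a,a_V\}/2$. The constant $b$ is unchanged. Finally, $X(x)/n=X(n^{-1/(m-1)}x)$, so for large $n$,
$$|I+X(x)|\le|I+X(x)/n|^n+O(|x|^{2m-2})\le1-(\mu(X)-O(\rho))|x|^{m-1}.$$
This proves the claim.

All the inequalities we need are strict, including $(j_*+1)a>B_p$. So we may assume $V=\mathcal C\cap B(0,\rho)$, keeping the original $j_*$.

Scaling (H) gives $B(x+up(x),ua_V|x|^N)\subset\mathcal C$ for $0<u\le1$. Hence, if $\Delta-p\in S^{N+1}_\infty$ and $x$ is small, the segment $[x,x+\Delta(x)]$ lies in $V$ and its points have norm between $|x|/2$ and $|x|$. Taylor's formula and (1) then give, for $\psi\in S^j_\infty$,
$$\psi(x+\Delta)-\sum_{l<m}\frac1{l!}D^l\psi(x)(\Delta,\dots,\Delta)\in S_\infty^{j+m(N-1)}.\tag{13}$$

### The cohomological equations

Let $\mathcal H^j$ consist of the maps in $S^j_\infty$ on $\mathcal C$ that are positively homogeneous of degree $j$.

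**Lemma 3.** *Let $j\ge2$ and $\lambda(Dp)>b$. Let $X$ be an operator-valued homogeneous polynomial with decay, of degree $m-1$, and let $w\in\mathcal H^{j+m-1}$.*

(i) *If $\lambda(-X)>0$, then $Xv=w$ has a solution $v\in\mathcal H^j$.*

(ii) *If $m=N$ and $\lambda(-X)+ja>0$, then $Dv\,p-Xv=w$ has a solution $v\in\mathcal H^j$.*

*Proof.* (i) For small $x$ the series $X^{-1}=\sum_n(I-X)^n$ converges, and $|X^{-1}|_\Gamma\le C|x|^{1-m}$. Differentiate $Xv=w$ and use induction on the order of the derivative.

(ii) Put
$$\mathcal L\psi=\psi\circ(\mathrm{id}+p)-\psi-X\psi,\qquad\mathcal L_0\psi=D\psi\,p-X\psi.$$
By (13), $\mathcal L-\mathcal L_0$ maps $S_\infty^j$ into $S_\infty^{j+N}$. Proposition 2, with $f=0$ and $s=j$, gives $\phi\in S_\infty^j$ with $\mathcal L\phi=w$.

For $0<u\le1$ write $\psi_u(x)=u^{-j}\psi(ux)$. By homogeneity,
$$(\mathcal L_0\phi_u-w)(x)=u^{-(j+N-1)}(\mathcal L_0\phi-w)(ux).$$
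This belongs to $S_\infty^{j+N}$, with bounds $O(u)$. Hence $\mathcal L(\phi_u-\phi)\in S_\infty^{j+N}$. Existence in Proposition 2 with $s=j+1$, together with uniqueness with $s=j$, shows that $\phi_u-\phi\in S_\infty^{j+1}$.

The rescaling $\psi\mapsto\psi_u$ multiplies $S_\infty^{j+1}$ bounds by $u$. So $\phi_{2^{-n-1}}-\phi_{2^{-n}}=(\phi_{1/2}-\phi)_{2^{-n}}$ has bounds $O(2^{-n})$ on a fixed $V_\rho$. Therefore $\phi_{2^{-n}}$ converges in $S^j_\infty$ to some $v$, and $\mathcal L_0v=w$. Finally,
$$v_u-v=\lim_n(\phi_u-\phi)_{2^{-n}}=0.$$
So $v$ is homogeneous and extends to $\mathcal C$. ∎

### Proof of A(3)

We follow the formal recursion of [BFM2], using Lemma 3 to solve its equations. Start from $K=(x,0)$ and $R=x+p(x)$. The error $(\mathrm{id}+P)\circ K-K\circ R$ lies in $\mathcal E^2_\infty$.

Suppose that $K$ and $R$ are finite sums of elements of the spaces $\mathcal H^l$, with these leading terms and with error in $\mathcal E_\infty^j$. By (13), the error has an expansion in homogeneous terms to every order. So modulo $\mathcal E_\infty^{j+1}$ it equals some $(w_1,w_2)\in\mathcal H^{j+N-1}\times\mathcal H^{j+M-1}$.

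Add $(u,v)\in\mathcal H^j$ to $K$, and add $Y\in\mathcal H^{j+N-1}$ to $R$. Since $j\ge2$ and $q(x,0)=0$, the new error modulo $\mathcal E_\infty^{j+1}$ is
$$\big(w_1+Dp\,u+D_yp(x,0)v-Du\,p-Y,\ \ w_2+Qv-Dv\,p\big).$$
If $M<N$, the term $Dv\,p$ belongs to $S_\infty^{j+M}$ and can be dropped.

By (G$_2$), Theorem C(1) and Lemma 3, we can choose $v$ to cancel the second component. To cancel the first component when $j\le j_*$, take $u=0$ and choose $Y$. When $j>j_*$, we have $\lambda(-Dp)+ja\ge ja-B_p>0$. In that case take $Y=0$ and find $u$ by Lemma 3(ii).

After the steps $j=2,\dots,s-1$, the error lies in $\mathcal E^s_\infty$. Restoring $F^\sharp$ adds $F^\sharp\circ K\in\mathcal E_r^s$. Now apply A(2). ∎

### Proof of A(4)

Regard the complexifications as real lattice spaces with norm $|x+iv|=\max\{|x|,|v|\}$. Real linear operators keep their norms. We check (H) on $\Omega=\Omega(\rho,\gamma)$, as in [BFM2]. For $z=x+iv\in\Omega$ and $\gamma<1$, we have $|z|=|x|$ and
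$$z+p(z)=x+p(x)+i(I+Dp(x))v+O(\gamma^2|x|^N).$$
Let $x'+iv'$ be within $\gamma^2|x|^N$ of this point. For small $\gamma$ we have $x'\in V_\rho$ and
$$|x|-(b+C\gamma^2)|x|^N\le|x'|\le|x|-(a-C\gamma^2)|x|^N,$$
$$|v'|\le\gamma|x|-(\gamma A_p-C\gamma^2)|x|^N<\gamma|x'|.$$
The last inequality uses $A_p>b$. So Ω satisfies (H).

Since $|X(z)-X(x)|_\Gamma=O(\gamma|x|^{m-1})$, the constants $a,b$ and the lower bounds of C(1) worsen by at most $O(\gamma)$. All the preceding proofs therefore apply on Ω.

The operator $T$ preserves holomorphy. By Step 5 the derivatives of the iterates converge, so the limit has a complex-linear derivative. The operations in Lemma 3 also preserve holomorphy. All the constructions commute with restriction to real points. This proves A(4) and the last sentence of C(2). ∎

### Proof of C(3)

For $0<\theta\le\theta_0$ we have $\Gamma_\theta\ge\Gamma_{\theta_0}$, so the data have decay $\Gamma_\theta$. By dominated convergence,
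$$d_\theta(X)\le C\sum_j(e^{\theta|j|}-1)\Gamma_{\theta_0}(j)\longrightarrow0\qquad(\theta\to0),$$
where $C$ does not depend on the domain $V$. Tameness entered the proof of Theorem A only through strict inequalities for $\lambda(Dp)$, $\lambda(-Dp)$ and $\lambda(-Q)$. By C(1), these inequalities hold for small $\theta$. ∎

## 7. Proof of Theorem B

By Proposition 1 and scaling, there is $\nu\ge0$ with $[\nu]<\infty$ and $\|\nu\|_1<1<\operatorname{sr}(\nu)$. Fix $z_0\in(1,\operatorname{sr}(\nu))$, and put $\sigma=1-\|\nu\|_1$ and $\ell=s+N-1$. Let $\chi=1$ if $M<N$, and $\chi=2(\ell+N)/(z_0-1)$ if $M=N$. With componentwise products, define
$$F(x,y)=\big(x-x^N,\ \ y+\chi\,x^{M-1}(y-\nu*y)-x^\ell\big).\tag{14}$$
This is a polynomial with decay. Choose $\kappa\in(0,1)$ with $N\kappa^{N-1}>1$, and for small $\rho_0$ let
$$V=\{x:\ \inf_ix_i>\kappa|x|,\ |x|<\rho_0\}.$$

**The hypotheses.** The function $u-u^N$ is increasing for small $u>0$. Direct computation gives
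$$a=b=1,\qquad A_p\ge N\kappa^{N-1}>1,\qquad B_p=N,\qquad B_q\ge\chi\sigma\kappa^{M-1}>0.$$
The function $\inf_ix_i-\kappa|x|$ is 2-Lipschitz, and for $x\in V$ its value at $x-x^N$ is at least $(\kappa-\kappa^N)|x|^N$. So (H) holds. The pair $K^\le=(x,0)$, $R=x-x^N$ has error $(0,-x^\ell)\in\mathcal E^s_\infty$.

The Banach space case of Theorem A gives a smooth $\phi$ with
$$(I+Q(x))\phi(x)=x^\ell+\phi(R(x)).\tag{15}$$
As in §5, $|(I+Q)^{-1}|\le1$. Along an orbit of $R$ we have $|x_n|^N=|x_n|-|x_{n+1}|$. Iterating (15) therefore gives $|\phi(x)|\le\sum|x_n|^\ell\le|x|^s$. By uniqueness, $K^>=(0,\phi)$.

**The derivative at constant sequences.** Let $x_n=t_n\mathbf 1$ be an orbit of $R$ with $t_0>0$ small, and put $\tau_n=\chi t_n^{M-1}$. By (15), $\phi(t_0\mathbf 1)=\varphi(t_0)\mathbf 1$, where
$$\varphi(t_0)=\sum_nt_n^\ell\prod_{k\le n}(1+\sigma\tau_k)^{-1}\le\frac{t_0^{\ell-M+1}}{\chi\sigma}.$$
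The inequality uses the telescoping bound $\sum_n\sigma\tau_n\prod_{k\le n}(1+\sigma\tau_k)^{-1}\le1$.

Let $\mathsf S$ be convolution by $\nu$, and let $\Phi_n=D\phi(x_n)$. Differentiating (15) gives
$$(1+\tau_n-\tau_n\mathsf S)\Phi_n=c_nI+(1-Nt_n^{N-1})\Phi_{n+1},$$
where
$$c_n=\ell t_n^{\ell-1}-(M-1)\chi\sigma t_n^{M-2}\varphi(t_n)\ge t_n^{\ell-1}.$$
Since $|(1+\tau_n-\tau_n\mathsf S)^{-1}|\le1$ and $|\Phi_n|\to0$, iteration yields $\Phi_0=\Psi(\mathsf S)$, with
$$\Psi(z)=\sum_nc_n\prod_{k<n}(1-Nt_k^{N-1})\prod_{k\le n}(1+\tau_k-\tau_kz)^{-1}=\sum_mw_mz^m.\tag{16}$$
Each factor $(1+\tau_k-\tau_kz)^{-1}$ has nonnegative Taylor coefficients, so $w_m\ge0$.

Suppose $[\Phi_0]<\infty$. By positivity,
$$w_m\operatorname{sr}(\nu)^m\le w_m[\nu^{*m}]\le[\Phi_0].$$
Hence $\sum w_mz_0^m<\infty$. For small $t_0$ we have $\tau_k(z_0-1)<1$, so by Tonelli's theorem the first series in (16) converges at $z_0$.

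Now use $t_n=t_0\prod_{k<n}(1-t_k^{N-1})$, and the inequalities $1-u\ge e^{-2u}$ and $(1-u)^{-1}\ge e^u$ for small $u\ge0$. The $n$-th term of that series is at least
$$t_0^{\ell-1}\exp\sum_{k<n}\Big(\chi(z_0-1)t_k^{M-1}-2(\ell+N)t_k^{N-1}\Big).$$
Every summand in the exponent is nonnegative. For $M=N$ this follows from the choice of $\chi$, and for $M<N$ from the smallness of $t_0$. So the series diverges, a contradiction. Thus $|D\phi(t_0\mathbf 1)|_\Gamma=\infty$ for all small $t_0>0$. ∎

**Scope of Theorem A.** The verification of the hypotheses for (14) used only $\nu\ge0$, $\|\nu\|_1<1$ and $[\nu]<\infty$. So for tame Γ, Theorem A applies to all these maps, however large $[\nu]$ is.

**Sharpness for exponential decay.** Take $M<N$, $\chi=1$, $\Gamma=\Gamma_\theta$ and $\nu=c\,\delta_j$ in (14), with $0<c<1$ and $j\ne0$. Then
$$\operatorname{sr}(\nu)=ce^{\theta|j|},\qquad d_\theta(Dp)=0,\qquad d_\theta(-Q)=c(e^{\theta|j|}-1).$$
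If $ce^{\theta|j|}<1$ and $\kappa$ is close to $1$, Theorem C gives $\phi\in S^2_\infty$. If $ce^{\theta|j|}>1$, the proof above shows that $D\phi$ does not have decay $\Gamma_\theta$. So Theorem C finds the exact critical exponent in this family, and the reduction of the exponent in C(3) is unavoidable even for nearest-neighbour maps.
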